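\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}_{1,1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sk}{\mathcal{S}_q^{G_2}(\Sigma)}

\tikzset{sgl/.style={},dbl/.style={double}}
\newcommand{\web}[1]{\,\begin{tikzpicture}[scale=.33,baseline=-.5ex,semithick]#1\end{tikzpicture}\,}
\newcommand{\wX}[1]{\web{\draw (1,-1)--(.3,-.3) (-.3,.3)--(-1,1);\draw[#1] (-1,-1)--(1,1);}}
\newcommand{\wVert}{\web{\draw (-1,-1) to[out=45,in=-45] (-1,1) (1,-1) to[out=135,in=-135] (1,1);}}
\newcommand{\wHor}{\web{\draw (-1,-1) to[out=45,in=135] (1,-1) (-1,1) to[out=-45,in=-135] (1,1);}}
\newcommand{\wH}[1]{\web{\draw[#1] (-1,-1)--(-.5,0) (.5,0)--(1,1);\draw (-1,1)--(-.5,0)--(.5,0)--(1,-1);}}
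\newcommand{\wI}[2]{\web{\draw[#1] (-1,-1)--(0,-.5) (0,.5)--(1,1);\draw[#2] (0,-.5)--(0,.5);\draw (1,-1)--(0,-.5) (0,.5)--(-1,1);}}
\newcommand{\wSq}[1]{\web{\draw[#1] (-1,-1)--(-.5,-.5) (.5,.5)--(1,1);\draw (-.5,-.5) rectangle (.5,.5) (1,-1)--(.5,-.5) (-1,1)--(-.5,.5);}}
\newcommand{\ann}[1]{\web{\draw[gray] (-2,-1.5)--(2,-1.5) (-2,1.5)--(2,1.5);\draw[gray,dashed] (-2,-1.5)--(-2,1.5) (2,-1.5)--(2,1.5);#1}}

\title{A short proof that the $G_2$ power sum elements are central}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beaumont-Gould, Brodsky, Higgins, Hogan, Melby and Piazza proved that threading the power sum polynomials $P_n(x,y)$ and $Q_n(x,y)$ along a knot gives central elements of the $G_2$ skein algebra when $q^{2n}=1$. We give a short proof, which needs no basis for any skein module and does not use the values of the coefficients in the double-strand relations. The effect of passing a threaded knot through a strand lies in a subalgebra of the annular skein algebra generated by a twist and one other web, and there it can be read off from a trace. The same trace determines all transparent polynomials.
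\end{abstract}

\tableofcontents

\section{Introduction}

The skein algebra of a surface is spanned by diagrams, taken modulo local relations and multiplied by superposition. The two products of a pair of diagrams differ by crossing changes. One can therefore construct central elements by finding combinations of diagrams that pass freely through any strand. Such combinations are called \textit{transparent}.

This paper concerns the skein algebra $\Sk$ built from Kuperberg's $G_2$ webs \cite{Kup94,Kup96}. There are two kinds of strands, so one threads polynomials in two variables: $K^{[x^iy^j]}$ consists of $i$ single-strand and $j$ double-strand parallel copies of a framed knot $K$, and $K^{[S]}$ is defined for any polynomial $S(x,y)$ by linearity. Our goal is a simpler proof of the theorems of \cite{BGBH} on transparent threadings.

\subsection{Power sum elements}

Bonahon and Wong \cite{BW16} found that threadings of Chebyshev polynomials are central in the Kauffman bracket skein algebra at roots of unity, and L\^e \cite{Le15} explained this by a computation in the annulus with two marked points. His method has since been carried out for $SL_d$ \cite{BH}, for $G_2$ \cite{BGBH}, in type $C$ \cite{HW}, and for $PGL_2$ \cite{HSS}. A different source of central elements is the quantum Frobenius map; see \cite{GJS}.

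For $G_2$, the Chebyshev polynomials are replaced by the \textit{power sum polynomials} $P_n,Q_n\in\mathbb{Z}[x,y]$. If $g\in G_2$ has traces $x$ and $y$ in the representations of dimensions $7$ and $14$, then $g^n$ has traces $P_n(x,y)$ and $Q_n(x,y)$.

The proof of their transparency in \cite{BGBH} begins with a basis theorem, obtained from the confluence of the skein relations. The basis webs of the twice-marked annulus are then classified, and its skein algebra $\A$ is shown to be commutative. Next, loops crossing a strand are expanded in the basis and compared, coefficient by coefficient, with the characters of $G_2$. The comparison leaves an error term, which is finally shown to cancel.

\subsection{Main results}

Let $\R$ be a commutative ring with a unit $q$ such that $[12]$ is invertible, where $[k]=q^{k-1}+q^{k-3}+\dots+q^{1-k}$. The following is \cite[Theorem 1.1]{BGBH}, where $\R$ is assumed to be a domain.

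\begin{theorem}[Theorem \ref{transparent}]\label{main}
If $q^{2n}=1$, then $K^{[P_n]}$ and $K^{[Q_n]}$ are central in $\Sk$ for every knot diagram $K$ on an oriented surface $\Sigma$.
\end{theorem}

The proof has two steps. Let $S^\star,S_\star\in\A$ be the threadings of $S$ along the core of the annulus, placed over and under a radial strand.

\begin{enumerate}
\item The difference $S^\star-S_\star$ lies in the subalgebra generated by the twists $a^{\pm1}$ and a web $c$ (Proposition \ref{containment}). This depends only on which diagrams occur in the skein relations, and on the mirror symmetry of the crossing relations.
\item A trace, defined for generic $q$, is injective on that subalgebra. Its values on $S^\star$ and $S_\star$ are immediate, because the $R$-matrix is triangular (Proposition \ref{trace}).
\end{enumerate}

Together these give a formula for $S^\star-S_\star$ that holds for every $q$ and visibly vanishes in the situation of Theorem \ref{main}. Thus we map skeins to polynomials, where \cite{BGBH} maps polynomials to skeins. The basis theorem, the classification, the commutativity of $\A$ and the comparison of coefficients are no longer needed. From representation theory we use only that webs define intertwiners for generic $q$, with crossings acting by the braiding. We do not need this assignment to be full or faithful, and no quantum group at a root of unity appears. Remark \ref{elementary} shows that even this input can be traded for a short calculation.

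The trace also gives the uniqueness theorem \cite[Theorem 1.2]{BGBH}, together with the case $3\mid n$ that is excluded there.

\begin{theorem}[Theorem \ref{uniqueness}]
Let $\R$ be an integral domain in which $q^2$ has order $n$. The ring of transparent polynomials is $\R[P_n,Q_n]$ if $3\nmid n$, and $\R[P_n,Q_{n/3}-P_{n/3}]$ if $3\mid n$.
\end{theorem}

Several ingredients are borrowed. The webs $a,c,f$, the resolutions underlying Lemma \ref{shape}, the substitution $\Phi$ (up to powers of $q$), and the closing argument with leading terms come from \cite{BGBH}. Our trace is a transfer matrix with twisted periodic boundary conditions, as used for spin chains in \cite{PS} and for rank two web models in \cite{LGJ}; a related functor on annular webs appears in \cite{QW}. Evaluating such a trace by triangularity is the standard way to find the eigenvalues of Drinfeld's central elements \cite{Dri}. Our contribution is the observation that, by the first step, this one trace decides transparency.

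\section{$G_2$ skein relations and Kuperberg's functor}

\subsection{$G_2$ skein algebras of surfaces}

A \textit{web} on an oriented surface $\Sigma$ is a diagram, possibly with crossings, of a trivalent graph with single and double edges, at most one double edge meeting each vertex. Loops without vertices are allowed. The algebra $\Sk$ is spanned over $\R$ by isotopy classes of webs modulo Kuperberg's relations, normalized as in \cite[Section 2.1]{BGBH}. The relations imply the framed Reidemeister moves, so webs may also be regarded as ribbon graphs in $\Sigma\times[0,1]$. We will refer to the following relations.
\begin{align}
\wX{sgl}&=\frac1{[2]}\left(q^3\wVert+q^{-3}\wHor+q\wH{sgl}+q^{-1}\wI{sgl}{sgl}\right),\label{cross}\\
\wX{dbl}&=\frac1{[2]}\left(q^3\wH{dbl}+q^{-3}\wI{dbl}{sgl}+\frac1{[2]}\wSq{dbl}\right),\label{mixed}\\
\wI{sgl}{dbl}&=-\wVert+\frac{[4][6]}{[2][12]}\wHor+\wH{sgl}+\frac1{[3]}\wI{sgl}{sgl},\label{double}\\
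\wSq{sgl}&=[3]\left(\wVert+\wHor\right)-\frac{[4]}{[2]}\left(\wH{sgl}+\wI{sgl}{sgl}\right).\label{square}
\end{align}
Switching the crossing in (\ref{cross}) or (\ref{mixed}) replaces $q$ by $q^{-1}$ on the right. A bigon of single edges can be removed from a single strand at the cost of a factor $-[3][8]/[4]$, and from a double strand at the cost of a factor $-[2]^2$. A crossing of two double strands also resolves into crossingless webs.

By resolving crossings, inserting a bigon in each double loop, and applying (\ref{double}), we see that \textit{crossingless single-strand webs span the skein module}. The same holds for webs with single-strand endpoints on $\partial\Sigma$.

All the defining relations have coefficients in
\[
\R_0=\mathbb{Z}[q^{\pm1},[12]^{-1}]\subset\mathbb{C}(q),
\]
where $q$ is an indeterminate. Hence skein modules over $\R$ are obtained from those over $\R_0$ by extension of scalars. Note that $[2]$ and $[3]$ divide $[12]$, so they are units.

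\subsection{Webs as intertwiners}

Identify the weight lattice of $G_2$ with $\mathbb{Z}^2$ by taking as a basis two short roots at an angle of $120^\circ$, and order it lexicographically. Let short roots have squared length $2$. The $7$-dimensional module $V$ of $U_q(\mathfrak g_2)$ over $\mathbb{C}(q)$ has a highest weight vector $v$ of weight $(1,1)$, and
\begin{equation}\label{pairing}
\langle(i,j),(1,1)\rangle=i+j.
\end{equation}

We quote the following standard result. The functor is Kuperberg's \cite{Kup96}; see also \cite{BoWu}, and see \cite{SY} for the crossings. The last assertion is the triangularity of the $R$-matrix \cite[Chapter 7]{Jan}.

\begin{theorem}\label{functor}
Over $\mathbb{C}(q)$ there is a monoidal functor $F$ from webs in a rectangle, modulo the skein relations, to $U_q(\mathfrak g_2)$-modules. It takes the single and double strands to the fundamental modules of dimensions $7$ and $14$, and crossings to the braiding. In particular, every map $F(W)$ preserves weights. If $e,e'$ have weights $\mu,\nu$, then the crossings in (\ref{cross}) and (\ref{mixed}), read upward, act by
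\[
e\otimes e'\longmapsto q^{\langle\mu,\nu\rangle}\,e'\otimes e+(\text{terms whose first factor has weight}\neq\nu).
\]
The switched crossings act in the same way with $q^{-\langle\mu,\nu\rangle}$ in place of $q^{\langle\mu,\nu\rangle}$.
\end{theorem}

\section{Annuli}

In this section we carry out the first step of the proof, using skein theory alone.

\subsection{The algebra $\A$}

We draw the annulus as a rectangle whose two dashed sides are glued to form an arc, called the \textit{cut}. Let $\A$ be the skein module of webs with one single-strand endpoint at the middle of the bottom side and one at the middle of the top side. Stacking rectangles makes $\A$ an algebra, whose unit is the vertical strand. Put
\[
a=\ann{\draw (0,-1.5) to[out=90,in=180] (2,0) (-2,0) to[out=0,in=-90] (0,1.5);}\qquad
c=\ann{\draw (-2,0)--(2,0) (0,-1.5)--(.6,0) (-.6,0)--(0,1.5);}\qquad
f=\ann{\draw (-2,-.5)--(2,-.5) (-2,.5)--(2,.5) (0,-1.5)--(0,-.5) (0,.5)--(0,1.5);}.
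\]
Thus $a$ is an arc of winding number $1$. The web $c$ is a core circle joined to both endpoints, so that the two simple paths from bottom to top have winding numbers $0$ and $1$. The web $f$ consists of two disjoint core circles, each joined to one endpoint.

Multiplying a web by $a$ on either side applies a Dehn twist to it, and the twist can be performed in the gap between the two components of $f$. Therefore
\begin{equation}\label{twist}
a\text{ is central and invertible},\qquad (a-1)f=0.
\end{equation}
Let $\B\subset\A$ be the subalgebra generated by $a^{\pm1}$ and $c$. It is commutative by (\ref{twist}).

Monomials in $\B$ are easy to recognize. Suppose a single-strand web is a chain of $j\ge0$ disjoint core circles, joined in succession by edges that lead from the bottom endpoint to the top one. Cutting between the circles shows that it equals $a^kc^j$, where $k$ is the least winding number of a simple path from bottom to top.

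\subsection{Transparency}

\begin{definition}
Let $x^\star,y^\star\in\A$ consist of a single, respectively double, core circle passing over the vertical strand. Put $(x^iy^j)^\star=(x^\star)^i(y^\star)^j$, and define $S^\star$ for $S\in\R[x,y]$ by linearity. Define $S_\star$ in the same way, with circles passing under the strand. We call $S$ \textit{transparent} if $S^\star=S_\star$.
\end{definition}

The following reduction is the usual one \cite{Le15,BGBH}.

\begin{lemma}\label{central}
If $S$ is transparent, then $K^{[S]}$ is central in $\Sk$ for every knot diagram $K$.
\end{lemma}

\begin{proof}
It is enough to commute $K^{[S]}$ with a single-strand web $W$. We pass from $K^{[S]}W$ to $WK^{[S]}$ by switching the crossings of $K$ with $W$ one at a time. For a given crossing, thicken the framing annulus of $K$ to a solid torus in $\Sigma\times[0,1]$ that meets $W$ only in a short radial arc at that crossing. Inserting webs in this solid torus defines a linear map $\A\to\Sk$. It sends $S^\star$ and $S_\star$ to the skeins before and after the switch.
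\end{proof}

\subsection{The difference $S^\star-S_\star$}

\begin{lemma}\label{shape}
For $z\in\{x,y\}$ we have $z^\star,z_\star\in\B+\R f$ and $z^\star-z_\star\in(a-1)\B$.
\end{lemma}

\begin{proof}
Relations (\ref{cross}) and (\ref{mixed}) give
\begin{align}
[2]\,x^\star&=q^3a+q^{-3}a^{-1}+qc+q^{-1}a^{-1}c,\label{xstar}\\
[2]\,y^\star&=q^3d_++q^{-3}d_-+[2]^{-1}d_0,\label{ystar}
\end{align}
where
\[
d_+=\ann{\draw[dbl] (-2,0)--(-.6,0) (.6,0)--(2,0);\draw (0,-1.5)--(.6,0)--(-.6,0)--(0,1.5);}\qquad
d_-=\ann{\draw[dbl] (-2,0)--(-.6,0) (.6,0)--(2,0);\draw (0,-1.5)--(-.6,0)--(.6,0)--(0,1.5);}\qquad
d_0=\ann{\draw[dbl] (-2,0)--(-.7,0) (.7,0)--(2,0);\draw (-.7,0)--(0,.7)--(.7,0)--(0,-.7)--cycle (0,-1.5)--(0,-.7) (0,.7)--(0,1.5);}.
\]
The same formulas with $q$ inverted give $x_\star$ and $y_\star$. The two formulas for $x$ agree when $a$ is set to $1$, which proves the lemma for $z=x$.

Each of $d_+,d_-,d_0$ has one double edge, running around the annulus. The four terms of (\ref{double}) replace that edge as follows.
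\[
\begin{array}{c|cccc}
&\text{two parallel strands}&\text{nothing}&\text{two strands with a rung}&\text{a single edge}\\\hline
d_+&a^2&1&ac&c\\
d_-&a^{-2}&1&a^{-2}c&a^{-1}c\\
d_0&f&\text{bigon}&a^{-1}c^2&\text{square}
\end{array}
\]
The bigon is a scalar, and by (\ref{square}) the square is a combination of $a,a^{-1},c,a^{-1}c$. So every entry other than $f$ lies in $\B$. The first two rows agree modulo $(a-1)\B$, and $y^\star-y_\star$ is a scalar multiple of $d_+-d_-$.
\end{proof}

\begin{proposition}\label{containment}
For every $S\in\R[x,y]$ we have $S^\star-S_\star\in\B$.
\end{proposition}

\begin{proof}
We may assume that $S=z_1\cdots z_m$ with each $z_i\in\{x,y\}$. Then
\begin{equation}\label{telescope}
S^\star-S_\star=\sum_{i=1}^m (z_1)_\star\cdots(z_{i-1})_\star\,\bigl(z_i^\star-(z_i)_\star\bigr)\,z_{i+1}^\star\cdots z_m^\star .
\end{equation}
In each summand the middle factor lies in $(a-1)\B$ and the others lie in $\B+\R f$. By (\ref{twist}), the factor $a-1$ kills every term containing $f$.
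\end{proof}

\section{Power sum polynomials for $G_2$}

Write $\lambda=(\lambda_1,\lambda_2)$ and $\lambda_3=(\lambda_1\lambda_2)^{-1}$, and record a weight $(i,j)$ as the monomial $\lambda_1^i\lambda_2^j$. The characters of the two fundamental modules are
\[
\boldsymbol{x}=1+\sum_{i=1}^3(\lambda_i+\lambda_i^{-1}),\qquad
\boldsymbol{y}=\boldsymbol{x}+1+\sum_{i\ne j}\lambda_i\lambda_j^{-1}.
\]
For a polynomial $S(x,y)$ put $\widehat S(\lambda)=S(\boldsymbol{x},\boldsymbol{y})$. We recall a classical fact, valid over any commutative ring.

\begin{lemma}\label{invariants}
The map $S\mapsto\widehat S$ is an isomorphism onto the ring of Laurent polynomials invariant under the reflections $(i,j)\mapsto(j,i)$ and $(i,j)\mapsto(i,i-j)$ of the exponents.
\end{lemma}

\begin{proof}
The elements $\boldsymbol{x}^k\boldsymbol{y}^l$ are invariant and monic, with distinct leading exponents $(k+2l,k+l)$. The leading exponent $(i,j)$ of any invariant satisfies $i\ge j\ge i-j$, so it has this form with $k,l\ge0$. Subtract a multiple of $\boldsymbol{x}^k\boldsymbol{y}^l$ and use induction.
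\end{proof}

\begin{definition}
The \textit{power sum polynomials} $P_n,Q_n\in\mathbb{Z}[x,y]$ are determined by
\[
\widehat P_n(\lambda)=\boldsymbol{x}(\lambda_1^n,\lambda_2^n),\qquad
\widehat Q_n(\lambda)=\boldsymbol{y}(\lambda_1^n,\lambda_2^n).
\]
\end{definition}

\begin{remark}
These are the polynomials of \cite{BGBH}, where they are generated by Newton's identities from tables of the elementary symmetric functions of the terms of $\boldsymbol{x}$ and of $\boldsymbol{y}$. The tables can be recovered by hand. For $\boldsymbol{x}$ the generating function is
\[
E(T;x,y)=1+T^7+x(T+T^6)+(x+y)(T^2+T^5)+(x^2-y)(T^3+T^4).
\]
The terms of $\boldsymbol{y}$ are those of $\boldsymbol{x}(\lambda)$ together with those of $\boldsymbol{x}(\lambda')$, where $\lambda'=(\lambda_1/\lambda_2,\lambda_2/\lambda_3)$. We have $\boldsymbol{x}(\lambda')=\boldsymbol{y}-\boldsymbol{x}$ and $\boldsymbol{y}(\lambda')=\boldsymbol{y}-\boldsymbol{x}+\widehat P_3$, with $P_3=x^3-3xy-3y$. So the second table lists the coefficients of $E(T;x,y)\,E(T;y-x,y-x+P_3)$.
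\end{remark}

\section{Transparent elements}

Put $s=\lambda_1+\lambda_2$ and $t=\lambda_1\lambda_2$. The symmetric Laurent polynomials in $\lambda_1,\lambda_2$ form the ring $\R[s,t^{\pm1}]$. It contains $\widehat S(q^{\pm1}\lambda)=\widehat S(q^{\pm1}\lambda_1,q^{\pm1}\lambda_2)$ for every $S$.

\subsection{The trace $\tau$}

\begin{proposition}\label{trace}
For $\R=\R_0$ there is an algebra homomorphism $\tau:\A\to\mathbb{C}(q)[\lambda_1^{\pm1},\lambda_2^{\pm1}]$ such that
\[
\tau(S^\star)=\widehat S(q\lambda),\qquad \tau(S_\star)=\widehat S(q^{-1}\lambda),\qquad \tau(a)=t,\qquad \tau(c)=[2]s+t+1.
\]
\end{proposition}

\begin{proof}
Let $W$ be a web transverse to the cut, and let $X$ be the tensor product of the modules on the strands meeting the cut, listed from top to bottom. Reading the rectangle from its left and bottom sides to its top and right sides, we get a map $F(W):X\otimes V\to V\otimes X$. Let $v^*$ be the coordinate of $v$ in a weight basis of $V$, and let $\Lambda$ act on vectors of weight $(i,j)$ by $\lambda_1^i\lambda_2^j$. Define
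\[
W_v=(v^*\otimes 1)\,F(W)\,(1\otimes v)\in\operatorname{End}(X),\qquad \tau(W)=\operatorname{tr}(\Lambda W_v).
\]

Isotopies and skein relations away from the cut do not change $F(W)$. Moving a cup, cap, vertex or crossing through the cut changes $W_v$ from a composite $gh$ to $hg$, where $h$ is the map given by the vertical strip that was moved. Since $h$ preserves weights, it commutes with $\Lambda$, and the trace is unchanged. Any disk can be moved off the cut, so $\tau$ is well defined on $\A$.

For a product we have $F(WW')=(F(W)\otimes1)(1\otimes F(W'))$. In weight bases, the diagonal entry of $(WW')_v$ at $e\otimes e'$ is therefore
\[
\sum_{w}\ \langle v\otimes e\,|\,F(W)\,|\,e\otimes w\rangle\ \langle w\otimes e'\,|\,F(W')\,|\,e'\otimes v\rangle,
\]
where $w$ runs over the basis of $V$. The second factor vanishes unless $w$ has the weight of $v$, that is, unless $w=v$. Hence $\tau(WW')=\tau(W)\tau(W')$. Clearly $\tau(1)=1$.

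If $W$ is $x^\star$ or $y^\star$, then $F(W)$ is a single braiding. By Theorem \ref{functor} and (\ref{pairing}), $W_v$ multiplies vectors of weight $(i,j)$ by $q^{i+j}$. Thus $\tau(x^\star)=\boldsymbol{x}(q\lambda)$ and $\tau(y^\star)=\boldsymbol{y}(q\lambda)$, which gives $\tau(S^\star)$. The switched crossings give $\tau(S_\star)$.

The map $F(a)$ is the identity of $V\otimes V$, so $a_v$ is the projection onto $v$ and $\tau(a)=t$. Finally, apply $\tau$ to (\ref{xstar}). Since $\boldsymbol{x}(q\lambda)=q^2t+qs+1+q^{-1}st^{-1}+q^{-2}t^{-1}$, we get
\[
(q+q^{-1}t^{-1})\,\tau(c)=[2]\,\boldsymbol{x}(q\lambda)-q^3t-q^{-3}t^{-1}=(q+q^{-1}t^{-1})([2]s+t+1).\qedhere
\]
\end{proof}

\subsection{Transparency of $P_n$ and $Q_n$}

Over any $\R$, define a surjective algebra homomorphism
\[
\Phi:\R[s,t^{\pm1}]\to\B,\qquad \Phi(t)=a,\qquad \Phi(s)=\frac{c-a-1}{[2]}.
\]

\begin{theorem}\label{transparent}
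For every $\R$ and $q$, and every $S\in\R[x,y]$,
\begin{equation}\label{formula}
S^\star-S_\star=\Phi\bigl(\widehat S(q\lambda)-\widehat S(q^{-1}\lambda)\bigr).
\end{equation}
If $q^{2n}=1$, then $P_n$ and $Q_n$ are transparent, and their threadings along any knot diagram are central in $\Sk$.
\end{theorem}

\begin{proof}
By linearity and extension of scalars, it suffices to prove (\ref{formula}) for a monomial $S$ over $\R_0$. By Proposition \ref{containment}, $S^\star-S_\star=\Phi(p)$ for some $p\in\R_0[s,t^{\pm1}]$. By Proposition \ref{trace}, $\tau\Phi$ fixes $s$ and $t$, and so
\[
p=\tau\Phi(p)=\tau(S^\star-S_\star)=\widehat S(q\lambda)-\widehat S(q^{-1}\lambda).
\]

Now let $q^{2n}=1$ in $\R$. Then $(q\lambda_i)^n=(q^{-1}\lambda_i)^n$ for $i=1,2$, so the right side of (\ref{formula}) vanishes for $S=P_n$ and $S=Q_n$. Lemma \ref{central} gives centrality.
\end{proof}

This completes the proof of Theorem \ref{main}.

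\begin{remark}\label{elementary}
One can avoid Theorem \ref{functor} altogether by keeping the coefficients in Lemma \ref{shape}, which amounts to the calculation in \cite[Section 5.1]{BGBH}. Substituting the table into (\ref{ystar}) gives
\begin{align*}
[2]^2y^\star={}&q^3[2](ac-a^2)+q^{-3}[2](a^{-2}c-a^{-2})+a^{-1}c^2-f\\
&+(q^2-1)c+(q^{-2}-1)a^{-1}c+a+a^{-1}-q^2-q^{-2}.
\end{align*}
In terms of $u=\Phi(s)$, this and (\ref{xstar}) read
\begin{align*}
x^\star&=q^2a+qu+1+q^{-1}a^{-1}u+q^{-2}a^{-1},\\
y^\star-x^\star&=q^3au+a^{-1}u^2-1+q^{-3}a^{-2}u-[2]^{-2}f.
\end{align*}
As $\boldsymbol{y}-\boldsymbol{x}=ts+t^{-1}s^2-1+t^{-2}s$, we get $x^\star=\Phi(\boldsymbol{x}(q\lambda))$ and $y^\star=\Phi(\boldsymbol{y}(q\lambda))-[2]^{-2}f$. The same holds for $x_\star,y_\star$ with $q$ inverted. All occurrences of $f$ drop out of (\ref{telescope}), and what remains telescopes to the right side of (\ref{formula}). This version also uses no basis theorem, and no commutativity beyond (\ref{twist}).
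\end{remark}

\subsection{Uniqueness}

For the converse we need to specialize $\tau$ itself.

\begin{lemma}\label{integral}
The homomorphism $\tau$ takes values in $\R_0[\lambda_1^{\pm1},\lambda_2^{\pm1}]$.
\end{lemma}

\begin{proof}
Crossingless single-strand webs span $\A$. So it is enough to find a weight basis of $V$ in which the cup, the cap and the vertex $Y:V\to V\otimes V$ have entries in $\R_0$.

Let $E_j,F_j$ be the Chevalley generators, with $j=1$ for the short simple root. Take $v_1$ of highest weight and $v_{i+1}=F_{j_i}v_i$, where $(j_1,\dots,j_6)=(1,2,1,1,2,1)$. Then $E_{j_i}v_{i+1}$ is $v_i$ or $[2]v_i$, and all other matrix entries of the $E_j$ and $F_j$ vanish. By weights, the cup and $Yv_1$ have the forms
\[
\sum_{i=1}^7\gamma_i\,v_i\otimes v_{8-i}\qquad\text{and}\qquad\sum_{i=1}^4\rho_i\,v_i\otimes v_{5-i}.
\]
Both vectors are nonzero and are killed by $E_1$ and $E_2$. In each sum, this forces the ratio of consecutive coefficients to be a unit of $\R_0$.

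Rescale the basis by a common factor so that $\rho_1=1$. Applying the $F_j$ to $Yv_1$ shows that all entries of $Y$ lie in $\R_0$. The nonzero entries of the cap are the $\gamma_i^{-1}$. Evaluating (\ref{cross}) on $v_1\otimes v_1$ gives $[2]q^2=q^3+q\rho_1\rho_4/\gamma_4$. Hence $\gamma_4=\rho_4$, and all the $\gamma_i$ are units of $\R_0$.
\end{proof}

\begin{theorem}\label{uniqueness}
A polynomial $S\in\R[x,y]$ is transparent if and only if $\widehat S(q\lambda)=\widehat S(q^{-1}\lambda)$. If $\R$ is an integral domain, the ring of transparent polynomials is
\[
\begin{cases}
\R&\text{if $q$ is not a root of unity},\\
\R[P_n,Q_n]&\text{if $q^2$ has order $n$ and $3\nmid n$},\\
\R[P_n,Q_{n/3}-P_{n/3}]&\text{if $q^2$ has order $n$ and $3\mid n$}.
\end{cases}
\]
\end{theorem}

\begin{proof}
The condition is sufficient by (\ref{formula}). By Lemma \ref{integral} we may extend the scalars of $\tau$ to $\R$, and applying it to $S^\star=S_\star$ shows that the condition is necessary.

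Over a domain, the condition says that $q^{2(i+j)}=1$ for every exponent $(i,j)$ occurring in $\widehat S$. The listed generators satisfy it; for $Q_{n/3}-P_{n/3}$, note that the terms of $\boldsymbol{y}-\boldsymbol{x}$ have total degree $0$ or $\pm3$.

Conversely, let $S$ be transparent and nonconstant. By Lemma \ref{invariants} and its proof, $\widehat S$ has leading exponent $(k+2l,k+l)$ with $k,l\geq0$ not both zero, and the exponent $(k+2l,l)$ also occurs. So $q^2$ has a finite order $n$ dividing $2k+3l$ and $k+3l$, and hence dividing $k$ and $3l$. We can remove the leading term by subtracting a multiple of $P_n^{k/n}Q_n^{l/n}$ if $3\nmid n$, or of $P_n^{k/n}(Q_{n/3}-P_{n/3})^{3l/n}$ if $3\mid n$. Induction on the leading exponent finishes the proof.
\end{proof}

\end{document}
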